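\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The sharp Gevrey index for hyperbolic equations with fractional Brownian and typical H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that diagonalizable hyperbolic systems with constant multiplicities, whose coefficients depend on the space variable and on a fractional Brownian motion of index $H<\frac12$, are almost surely well posed in the Gevrey classes of order $s<\frac{1}{1-2H}$. This range is optimal, while the deterministic theory gives only $s<\frac1{1-H}$. For wave equations with time-dependent coefficients we also show that, for $\alpha<\frac12$, the exact threshold for a prevalent coefficient in $C^\alpha$ is $\frac{1}{1-2\alpha}$.
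\end{abstract}

\section{Introduction}

The study of hyperbolic equations whose coefficients are not Lipschitz in time goes back to Colombini, De Giorgi and Spagnolo \cite{CDS}. The basic model is
\begin{equation}\label{wave}
\partial_t^2u=\sum_{i,j=1}^d a_{ij}(t)\,\partial_i\partial_ju,\qquad t\in[0,T],\ x\in\T^d,
\end{equation}
where $a(t)$ is a positive definite symmetric matrix. If $a$ is H\"older continuous of order $\alpha$, the Cauchy problem is well posed in the Gevrey class $G^s$ for $s<\frac1{1-\alpha}$, and counterexamples in \cite{CDS} show that this index cannot be raised. Nishitani \cite{Ni} and Jannelli \cite{Ja} obtained the same index for space-dependent coefficients and for systems. Ghisi and Gobbino \cite{GG1}, \cite{GG2} proved that counterexamples are residual in suitable complete spaces of coefficients. Thus $\frac1{1-\alpha}$ is the typical threshold in the sense of Baire category.

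All these counterexamples rest on a carefully tuned parametric resonance. They leave open the value of the threshold when the coefficient is a rough random process, or is typical in the sense of measure. There is a natural prediction. For a weakly perturbed random oscillator, the Lyapunov exponent is proportional to the squared frequency times the spectral density of the noise at twice the frequency (see \cite{APW}, and \cite{GS} for multiscale layered media). For a fractional Brownian motion (fBm) this suggests a growth rate $|\xi|^{1-2H}$ at frequency $\xi$, instead of $|\xi|^{1-H}$. But well-posedness requires a bound for all frequencies along one sample path, and space-dependent coefficients couple the frequencies. To our knowledge, the deterministic index has not been improved for such coefficients.

Our purpose is to determine the threshold. We first consider the system
\begin{equation}\label{system}
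\partial_tU=L_tU:=\sum_{j=1}^dA_j(x,B_t)\,\partial_jU+A_0(x,B_t)U,\qquad t\in[0,T],\ x\in\T^d,
\end{equation}
where $B$ is an fBm in $\R^m$ with Hurst index $H<\frac12$, and the principal symbol is diagonalizable with real eigenvalues of constant multiplicity. We show that (\ref{system}) is almost surely well posed in $G^s$ for $s<\frac1{1-2H}$, with a null set that does not depend on the data (Theorem \ref{main}). For $H=\frac13$, for instance, the index goes up from $\frac32$ to $3$.

Next we prove a necessary condition which holds for every H\"older coefficient: if (\ref{wave}) is well posed in $G^s$, then $a$ has $\frac12(1-\frac1s)$ derivatives in a Besov $L^2$ sense (Theorem \ref{nec}). It follows that our range is optimal and that the endpoint fails. Finally, for $\alpha<\frac12$, we show that an arbitrarily small Brownian perturbation of \emph{any} $a\in C^\alpha$, including the counterexamples above, gives well-posedness for $s<\frac1{1-2\alpha}$ as long as the coefficient stays positive (Theorem \ref{reg}). For a prevalent coefficient in $C^\alpha$, equation (\ref{wave}) is then well posed in $G^s$ if and only if $s<\frac1{1-2\alpha}$.

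Several of our tools have a history. Symmetrizers made of a regularized main term and a lower order correction were used for Zygmund coefficients in \cite{CDFM}. Our main term is obtained by Kato's parallel transport \cite{Ka}, applied along the regularization parameter. Our correction is a perturbed test function in the sense of \cite{Ku}, computed from the Markovian representation of the fBm in \cite{CC}. It turns the resonant part of the energy into a martingale. The last two sections use complex parameters as in the trace formula method \cite{DK}, \cite{SWG} and its local version \cite{Ki}. Regularization by noise has been used to prove prevalence results in \cite{GaGu}.

Section 2 collects the preliminaries. In Section 3 we construct the symmetrizer and prove the well-posedness of (\ref{system}). Section 4 contains the necessary condition, and Section 5 treats typical H\"older coefficients.

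\section{Preliminaries}

We fix the function spaces, describe the noise and state our assumptions. The letter $C$ stands for positive constants whose value may vary.

\subsection{Gevrey classes and symbols}

Let $\T^d=(\R/2\pi\mathbb Z)^d$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\T^d)$ and $\|\cdot\|=\|\cdot\|_0$. Matrices carry the operator norm, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm. For $s>1$ put
$$\kappa=1/s,\qquad \Lambda=\langle D\rangle^\kappa,\qquad G^s_\rho=\{f:e^{\rho\Lambda}f\in L^2\},\qquad G^s=\bigcup_{\rho>0}G^s_\rho .$$
A Cauchy problem is \emph{well posed in $G^s$} if, for all initial data in $G^s$, it has exactly one solution in $\bigcup_{\rho>0}C^1([0,T];G^s_\rho)$.

A matrix symbol $p(x,\xi)$ has order $\ell$ if $|\partial_x^a\partial_\xi^bp|\le C_{a,b}\langle\xi\rangle^{\ell-|b|}$ for all multi-indices $a,b$. An operator has order $\ell$ if it is bounded from $H^{\sigma+\ell}$ to $H^\sigma$ for all $\sigma$. We use the following standard facts (see \cite{RT}, \cite{Ta}). If $p,p'$ have orders $\ell,\ell'$, then $\Op(p)$ has order $\ell$, $\Op(p)^*-\Op(p^*)$ has order $\ell-1$, and $\Op(p)\Op(p')-\Op(pp')$ has order $\ell+\ell'-1$. If $p$ is Hermitian of order $0$ and $p\ge c>0$ for $|\xi|\geq R$, then G\aa rding's inequality holds:
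\begin{equation}\label{garding}
\re\langle\Op(p)V,V\rangle\ge\tfrac c2\|V\|^2-C\|V\|_{-1}^2 .
\end{equation}
For fixed $c$ and $R$, all the bounds are uniform on bounded sets of symbols.

\subsection{The fractional Brownian motion}

Let $H\in(0,\frac12)$. Let $W$ be a two-sided Brownian motion in $\R^m$, and let $\mathcal F_t$ be the completed $\sigma$-field of its increments before time $t$. We realize the fBm as
$$B_t=c_H\int_\R\big[(t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big]dW_u .$$
For $t\ge0$ we have $B_t=\bar B_t+c_H\int_{-1}^t(t-u)^{H-1/2}dW_u$, where $\bar B$ is $\mathcal F_0$-measurable and of class $C^1$ on $[0,T]$. Put
$$Z^\gamma_t=\int_{-1}^te^{-\gamma(t-u)}dW_u,\qquad \mu(d\gamma)=\frac{c_H}{\Gamma(\frac12-H)}\,\gamma^{-H-1/2}d\gamma\quad(\gamma>0).$$
Since $\int e^{-\gamma u}\mu(d\gamma)=c_Hu^{H-1/2}$, the stochastic Fubini theorem gives, as in \cite{CC},
\begin{equation}\label{OU}
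B_t=\bar B_t+\int_0^\infty Z^\gamma_t\,\mu(d\gamma),\qquad dZ^\gamma_t=-\gamma Z^\gamma_t\,dt+dW_t .
\end{equation}

Fix $\alpha\in(0,H)$ and set $\beta=\alpha+\frac12-H<\frac12$. The process
$$Q_t=\|\bar B\|_{C^1[0,T]}+[W]_{\beta,[-1,t]}+\|B\|_{C^\alpha[-1,t]},\qquad 0\le t\le T,$$
is adapted, finite and continuous. For an integer $n$ let $\tau=\inf\{t:Q_t\ge n\}\wedge T$ and $\Omega_n=\{Q_T<n\}$. The union of the $\Omega_n$ has probability one, and $\tau=T$ on $\Omega_n$. \emph{In this subsection and in Section 3, estimates are meant for $t\le\tau$ on the event $\{\tau>0\}$, with deterministic constants that may depend on $n$.}

Let $\varphi\in C_0^\infty(0,1)$ be a probability density. For $r\ge1$ define the adapted process $X^r_t=\int\varphi(u)B_{t-u/r}\,du$. The operations $r\partial_r$ and $r^{-1}\partial_t$ replace $\varphi$ by a test function of mean zero. Hence, for all $j\ge0$,
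\begin{equation}\label{moll}
|(r\partial_r)^j(X^r_t-B_t)|\le C_jr^{-\alpha},\qquad |(r\partial_r)^j\partial_tX^r_t|\le C_jr^{1-\alpha}.
\end{equation}

The correction to the energy will be built from the following process.

\begin{lemma}\label{theta}
For real $\omega\ne0$ let
$$\Theta_t(\omega)=\int_0^\infty\frac{\gamma}{\gamma-i\omega}\,Z^\gamma_t\,\mu(d\gamma),\qquad \sigma(\omega)=\int_0^\infty\frac{-i\omega}{\gamma-i\omega}\,\mu(d\gamma).$$
Then $|\partial_\omega^j\Theta_t(\omega)|\le C_j|\omega|^{-\alpha-j}$ and $|\sigma(\omega)|\le C|\omega|^{1/2-H}$. If $\omega_t$ is an adapted $C^1$ process which does not vanish, then
\begin{equation}\label{dtheta}
d\big(B_t-\Theta_t(\omega_t)\big)=\big(\bar B'_t+i\omega_t\Theta_t(\omega_t)-\omega'_t\,\partial_\omega\Theta_t(\omega_t)\big)dt+\sigma(\omega_t)\,dW_t .
\end{equation}
\end{lemma}
{\bf Proof: } Integration by parts gives
$$Z^\gamma_t=e^{-\gamma(t+1)}(W_t-W_{-1})+\gamma\int_{-1}^te^{-\gamma(t-u)}(W_t-W_u)\,du,$$
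so $|Z^\gamma_t|\le C(1+\gamma)^{-\beta}$. Therefore
$$|\partial^j_\omega\Theta_t(\omega)|\le C_j\int_0^\infty\gamma^{-\alpha}(\gamma+|\omega|)^{-1-j}d\gamma\le C_j|\omega|^{-\alpha-j}.$$
The bound on $\sigma$ follows by scaling. By (\ref{OU}),
$$B_t-\bar B_t-\Theta_t(\omega_t)=\int_0^\infty\frac{-i\omega_t}{\gamma-i\omega_t}Z^\gamma_t\,\mu(d\gamma).$$
Apply the product rule for each $\gamma$ and integrate against $\mu$. The bounds above justify the exchange of integrals, and we obtain (\ref{dtheta}). \qed

\subsection{The hyperbolic equations}

The coefficients $A_0,\dots,A_d$ in (\ref{system}) are smooth functions on $\T^d\times\R^m$ with values in the square complex matrices. We make two assumptions.
\begin{description}
\item{(H1)} For every $n$ there are $C,\rho_0>0$ such that the Fourier coefficients in $x$ satisfy $\|\widehat A_j(k,y)\|\le Ce^{-2\rho_0\langle k\rangle^\kappa}$ for $|y|\le n$.
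\item{(H2)} For $\xi\ne0$, the matrix $A(x,\xi,y)=\sum_{j\ge1}A_j(x,y)\xi_j$ is diagonalizable with real eigenvalues, and the number of distinct eigenvalues is constant.
\end{description}
Thus $A=\sum_k\lambda_k\Pi_k$, where the distinct eigenvalues $\lambda_k$ and the spectral projections $\Pi_k$ are smooth, and homogeneous in $\xi$ of degrees $1$ and $0$.

\begin{remark}\label{examples}
The equation $\partial_t^2u=\sum a_{ij}(x,B_t)\partial_i\partial_ju$, with $a$ positive definite, is equivalent to a system for $U=(u,\partial_tu,\nabla u)$ which satisfies (H2). Its eigenvalues are $0$ and $\pm(a\xi\cdot\xi)^{1/2}$. Strictly hyperbolic systems and the isotropic Maxwell equations also satisfy (H2).
\end{remark}

Equation (\ref{wave}) reduces to ordinary differential equations. For a continuous real function $q$ and $z\in\mathbb C$, let $M^q_z(t,t_0)$ be the fundamental matrix of
$$y'=z\begin{pmatrix}0&1\\-q(t)&0\end{pmatrix}y .$$
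It propagates $(v,v'/z)$ when $v''+z^2qv=0$. Its determinant is $1$, so its norm is at least $1$ and equals that of its inverse. In particular $(t_0,t)\mapsto\log\|M^q_z(t,t_0)\|$ is a continuous pseudometric. The energy estimate of \cite{CDS} says that, for a positive $q\in C^\alpha$ with $0<\alpha<1$,
\begin{equation}\label{cds}
\log\|M^q_z(t,t_0)\|\le C(1+|z|^{1-\alpha}),\qquad z\in\R .
\end{equation}

\begin{lemma}\label{crit}
For $k\in\mathbb Z^d\setminus\{0\}$ put $q_k(t)=a(t)k\cdot k/|k|^2$. Equation (\ref{wave}) is well posed in $G^s$ if and only if
\begin{equation}\label{growth}
\sup_{t\le T}\log\|M^{q_k}_{|k|}(t,0)\|=o(|k|^{\kappa})\qquad\text{as }|k|\to\infty .
\end{equation}
\end{lemma}
{\bf Proof: } Under (\ref{growth}) the equation is solved by Fourier series. Conversely, let $f$ have Fourier coefficients $e^{-\delta\langle k\rangle^\kappa}$. The solutions with data $(f,0)$ and $(0,f)$ belong to $C^1([0,T];L^2)$. Hence $\|M^{q_k}_{|k|}(t,0)\|\le C_\delta|k|e^{\delta\langle k\rangle^\kappa}$ for every $\delta>0$. \qed

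\section{Systems with fractional coefficients}

\subsection{The symmetrizer}

In this subsection symbols are defined for $|\xi|\ge1$, and they are adapted and continuous in $t$. We write $O(|\xi|^\ell)$ for such a symbol of order $\ell$. Put $X=X^{|\xi|}_t$. By (\ref{moll}),
$$B_t-X=O(|\xi|^{-\alpha}),\qquad \partial_tX=O(|\xi|^{1-\alpha}).$$
We write $A_B=A(x,\xi,B_t)$ and $A_X=A(x,\xi,X)$. Other functions of $y$ are evaluated at $y=X$ unless we say otherwise. For a matrix $M$ let
$$\cL_M(S)=i(SM-M^*S).$$
We look for a positive symbol $S$ such that the drift of $dS+\cL_{A_B}(S)dt$ has order $1-2\alpha$.

For $1\le l\le m$ let $K_l=\sum_k(\partial_{y_l}\Pi_k)\Pi_k$. Differentiating $\Pi_j\Pi_k=\delta_{jk}\Pi_k$ gives
\begin{equation}\label{kato}
\Pi_kK_l\Pi_k=0,\qquad \partial_{y_l}\Pi_k=[K_l,\Pi_k].
\end{equation}
The first step produces a symmetrizer of $A_X$ whose time derivative has small diagonal blocks.

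\begin{lemma}\label{S0}
There is a Hermitian symbol $S_0\ge C^{-1}$ of order $0$ such that $\Pi_j^*S_0\Pi_k=0$ for $j\ne k$ and
\begin{equation}\label{dS0}
\partial_tS_0=-\sum_lN_l\,\partial_tX_l+O(|\xi|^{1-2\alpha}),\qquad N_l:=S_0K_l+K_l^*S_0 .
\end{equation}
\end{lemma}
{\bf Proof: } Write $\xi=r\eta$ with $|\eta|=1$. A symbol has order $\ell$ exactly when all its derivatives by $\partial_x$, $\partial_\eta$ and $r\partial_r$ are bounded by $Cr^\ell$. Put
$$K^{(r)}=\sum_lK_l\,\partial_rX_l=O(r^{-1-\alpha}),\qquad K^{(t)}=\sum_lK_l\,\partial_tX_l=O(r^{1-\alpha}).$$
Let $G$ solve $\partial_rG=K^{(r)}G$, with $G=I$ at $r=1$. The coefficient $K^{(r)}$ and its derivatives in $(x,\eta)$ are integrable in $r$. By Gronwall's lemma and the equation itself, $G$ and $G^{-1}$ have order $0$. By (\ref{kato}), $G^{-1}\Pi_kG$ does not depend on $r$. Let $E$ be the value of $\sum_k\Pi_k^*\Pi_k$ at $r=1$, and define
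$$S_0=(G^{-1})^*E\,G^{-1}.$$
This symbol is uniformly positive, and $\Pi_j^*S_0\Pi_k=0$ for $j\ne k$.

Set $\nabla_rS=\partial_rS+SK^{(r)}+K^{(r)*}S$, and define $\nabla_t$ in the same way. Then $\nabla_rS_0=0$, and (\ref{dS0}) says that $J=\nabla_tS_0$ has order $1-2\alpha$. A direct computation gives
$$\nabla_rJ=[\nabla_r,\nabla_t]S_0=S_0F+F^*S_0,\qquad F=\partial_rK^{(t)}-\partial_tK^{(r)}+[K^{(t)},K^{(r)}].$$
The terms containing $\partial_r\partial_tX$ cancel in $F$. What remains is bilinear in $\partial_rX$ and $\partial_tX$, with coefficients of order $0$, so $F=O(r^{-2\alpha})$. Hence
$$\partial_r(G^*JG)=G^*(\nabla_rJ)G=O(r^{-2\alpha}).$$
At $r=1$, $J$ is bounded together with its derivatives in $(x,\eta)$. Since $2\alpha<1$, integration in $r$ gives $J=O(r^{1-2\alpha})$. \qed

The remaining terms of order $1-\alpha$ couple different eigenspaces. They are the source of parametric resonance, and we remove them with Lemma \ref{theta}.

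\begin{prop}\label{symm}
There is a Hermitian symbol $S=S_0+O(|\xi|^{-\alpha})$ such that, for every $(x,\xi)$,
\begin{equation}\label{dS}
dS+\cL_{A_B}(S)\,dt=O(|\xi|^{1-2\alpha})\,dt+\sum_l\Sigma_l\,dW_l,\qquad \|\Sigma_l\|\le C|\xi|^{1/2-H}.
\end{equation}
\end{prop}
{\bf Proof: } Put $N_l^{jk}=\Pi_j^*N_l\Pi_k$ and $\omega_{jk}=\lambda_k-\lambda_j$. Since $S_0\Pi_k=\Pi_k^*S_0$, we get from (\ref{kato}) that $N_l^{kk}=0$. We also have
\begin{equation}\label{eig}
\cL_{\Pi_k}(S_0)=\cL_{A_X}(S_0)=0,\qquad \cL_{A_X}(N_l^{jk})=i\omega_{jk}N_l^{jk}.
\end{equation}
By Taylor's formula and (\ref{kato}),
$$A_B=A_X+\sum_l(B-X)_l\Big(\sum_k(\partial_{y_l}\lambda_k)\Pi_k+[K_l,A_X]\Big)+O(|\xi|^{1-2\alpha}).$$
The identity $S_0A_X=A_X^*S_0$ implies $\cL_{[K_l,A_X]}(S_0)=\cL_{A_X}(N_l)$. As $\cL_M$ is real-linear in $M$, relations (\ref{dS0}) and (\ref{eig}) give
\begin{equation}\label{defect}
\partial_tS_0+\cL_{A_B}(S_0)=\sum_l\sum_{j\ne k}N_l^{jk}\big(i\omega_{jk}(B-X)-\partial_tX\big)_l+O(|\xi|^{1-2\alpha}).
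\end{equation}

Define
$$Y^{jk}=X-B_t+\Theta_t(\omega_{jk}),\qquad S_1=\sum_l\sum_{j\ne k}N_l^{jk}\,Y^{jk}_l,\qquad S=S_0+S_1 .$$
Since $|X|\le n$, assumption (H2) gives $|\omega_{jk}|\ge C^{-1}|\xi|$ for $j\neq k$. By Lemma \ref{theta}, $Y^{jk}$ and $S_1$ have order $-\alpha$. The symbol $S_1$ is Hermitian, because $N_l^{kj}=(N_l^{jk})^*$ and $Y^{kj}=\overline{Y^{jk}}$.

We have $\partial_t\omega_{jk}=O(|\xi|^{2-\alpha})$ and $\partial_\omega\Theta_t(\omega_{jk})=O(|\xi|^{-1-\alpha})$. Hence (\ref{dtheta}) yields
\begin{equation}\label{dY}
dY^{jk}+i\omega_{jk}Y^{jk}dt=\big(\partial_tX-i\omega_{jk}(B-X)+O(|\xi|^{1-2\alpha})\big)dt-\sigma(\omega_{jk})\,dW .
\end{equation}
Both $\partial_tN_l^{jk}$ and $A_B-A_X$ have order $1-\alpha$, so their products with $Y^{jk}$ have order $1-2\alpha$. Using (\ref{eig}) again,
$$dS_1+\cL_{A_B}(S_1)dt=\sum_l\sum_{j\ne k}N_l^{jk}\big(dY^{jk}+i\omega_{jk}Y^{jk}dt\big)_l+O(|\xi|^{1-2\alpha})dt .$$
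By (\ref{dY}), the main part of this drift cancels the sum in (\ref{defect}). \qed

\subsection{The energy estimate}

From now on $1<s<\frac1{1-2H}$, and $\alpha<H$ is chosen so that $1-2\alpha<\kappa$. Let $\rho_0$ be given by (H1), and put $L^\rho_t=e^{\rho\Lambda}L_te^{-\rho\Lambda}$.

\begin{lemma}\label{conj}
For $0\le\rho\le\rho_0$ and every $\sigma$, the operator $L_t^\rho:H^{\sigma+1}\to H^\sigma$ is bounded and depends continuously on $(t,\rho)$. Moreover
$$\|(L^\rho_t-L_t)V\|_{-\kappa/2}\le C\rho\|V\|_{\kappa/2}.$$
\end{lemma}
{\bf Proof: } In the Fourier basis, conjugation multiplies the $(k,l)$ entry of $L_t$ by $e^{\rho(\langle k\rangle^\kappa-\langle l\rangle^\kappa)}$. We have
$$|\langle k\rangle^\kappa-\langle l\rangle^\kappa|\le\min\big(|k-l|^\kappa,\ |k-l|\langle l\rangle^{\kappa-1}\big).$$
By (H1), the entries of $L_t^\rho$ are bounded by $Ce^{-\rho_0\langle k-l\rangle^\kappa}\langle l\rangle$, and those of $L_t^\rho-L_t$ by
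$$C\rho\, e^{-\rho_0\langle k-l\rangle^\kappa}\langle k-l\rangle^2\langle k\rangle^{\kappa/2}\langle l\rangle^{\kappa/2}.$$
Young's inequality gives the two bounds. Continuity follows by dominated convergence in $k-l$. \qed

For $0<\rho\le\rho_0$ let $\rho(t)=\rho e^{-C_*t}$, where $C_*$ will be chosen below. For $0<\nu\le1$ consider
\begin{equation}\label{visc}
\partial_tV=L_t^{\rho(t)}V+\rho'(t)\Lambda V+\nu\Delta V .
\end{equation}
This is the equation for $V=e^{\rho(t)\Lambda}U$ when $\partial_tU=L_tU+\nu\Delta U$. It is a first order perturbation of the heat equation. Picard iteration therefore gives, path by path, a solution operator $\Phi^\nu(t,t_0)$ on every $H^\sigma$ for $t_0\le t\le\tau$, together with Duhamel's formula. For smooth deterministic data the solution is adapted, and it is $C^1$ in time with values in every $H^\sigma$.

\begin{prop}\label{energy}
There is $C_*=C_*(n)$ with the following property. For every $\rho\in(0,\rho_0]$ there is $C$ such that
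$$\E\big[1_{\Omega_n}\|\Phi^\nu(t,t_0)f\|^2\big]\le C\|f\|^2$$
for all $\nu\in(0,1]$, all $0\le t_0\le t\le T$ and all deterministic trigonometric polynomials $f$.
\end{prop}
{\bf Proof: } Let $\chi(\xi)$ be a smooth cutoff, equal to $0$ for $|\xi|\le2$ and to $1$ for $|\xi|\ge3$. Set
$$P_t=\tfrac12\big(\Op(\chi S)+\Op(\chi S)^*\big)+C_0\langle D\rangle^{-2}.$$
This is a self-adjoint operator of order $0$. By (\ref{garding}) we can choose $C_0$ so that $P_t\ge c>0$. By Proposition \ref{symm}, its entries in the Fourier basis are continuous semimartingales, whose drift and diffusion coefficients grow at most polynomially in the indices. Let $\dot P_t$ be the operator formed by the drifts.

The principal symbol of $L_t$ is $iA_B$. Hence $P_tL_t+L_t^*P_t$ differs from $\Op(\chi\cL_{A_B}(S))$ by an operator of order $0$. Since $\cL_{A_B}(S)$ is Hermitian, (\ref{dS}) shows that
\begin{equation}\label{order}
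\dot P_t+P_tL_t+L_t^*P_t\quad\text{has order }1-2\alpha .
\end{equation}
The commutators $[P_t,\Lambda^{1/2}]$ and $[P_t,\partial_j]$ have orders $\frac\kappa2-1$ and $0$. Together with $P_t\ge c$, this gives
\begin{equation}\label{diss}
\re\langle P_t\Lambda V,V\rangle\ge c\|V\|_{\kappa/2}^2-C\|V\|^2,\qquad \re\langle P_t\Delta V,V\rangle\le C\|V\|^2 .
\end{equation}

On the event $\{t_0<\tau\}\in\mathcal F_{t_0}$ let $V_t=\Phi^\nu(t,t_0)f$ and $\mathcal E_t=\langle P_tV_t,V_t\rangle$. The Fourier coefficients of $V$ and $\partial_tV$ decay rapidly, uniformly in $t$, so the product rule can be applied term by term. By (\ref{order}), (\ref{diss}) and Lemma \ref{conj}, the drift of $\mathcal E_t$ is at most
$$C\|V_t\|^2_{(1-2\alpha)/2}+(C_1-2cC_*)\rho(t)\|V_t\|^2_{\kappa/2}+C(1+C_*)\|V_t\|^2,$$
where $C_1$ does not depend on $\rho$, $\nu$ or $C_*$. Take $C_*=(C_1+1)/(2c)$. The middle term is then at most $-\rho(T)\|V_t\|^2_{\kappa/2}$. Since $1-2\alpha<\kappa$, the whole expression is at most $C_2\mathcal E_t$, with $C_2$ independent of $\nu$.

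Thus $e^{-C_2t}\mathcal E_t$, stopped at $\tau$, is a nonnegative local supermartingale, and so a supermartingale. The claim follows from $c\|V_t\|^2\le\mathcal E_t\le C\|V_t\|^2$. \qed

\subsection{Almost sure well-posedness}

It remains to pass from an estimate in mean, for one datum, to a statement about all data along one path.

\begin{theorem}\label{main}
Let $H\in(0,\frac12)$ and $1<s<\frac1{1-2H}$, and assume (H1) and (H2). Then, with probability one, the system (\ref{system}) is well posed in $G^s$ on $[0,T]$.
\end{theorem}
{\bf Proof: } Fix $n$ and a rational $\rho\in(0,\rho_0]$. Let $\|\cdot\|_{HS}$ be the Hilbert--Schmidt norm of operators from $H^d$ to $L^2$, and put
$$I_\nu=\int_0^T\|\Phi^\nu(t,0)\|_{HS}^2\,dt+\int_0^T\!\!\int_0^t\|\Phi^\nu(t,t_0)\|_{HS}^2\,dt_0\,dt .$$
Since $\sum_k\langle k\rangle^{-2d}<\infty$, Proposition \ref{energy} applied to the Fourier basis gives $\sup_\nu\E[1_{\Omega_n}I_\nu]<\infty$. By Fatou's lemma, $\liminf_{j\to\infty}I_{1/j}<\infty$ almost surely on $\Omega_n$. We discard the corresponding null sets for all $n$ and $\rho$, and fix a remaining path in some $\Omega_n$. For each rational $\rho\le\rho_0$ there is now a sequence $\nu\to0$ along which $I_\nu$ is bounded. The rest of the proof is deterministic.

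Let $U_0\in G^s$, and choose $\rho$ such that $e^{\rho\Lambda}U_0\in H^d$. The functions
$$U^\nu(t)=e^{-\rho(t)\Lambda}\Phi^\nu(t,0)e^{\rho\Lambda}U_0$$
solve $\partial_tU^\nu=L_tU^\nu+\nu\Delta U^\nu$. Along the sequence they are bounded in $L^2(0,T;G^s_{\rho(T)})$. A weak limit $U$ satisfies $U(t)=U_0+\int_0^tL_uU(u)\,du$. By Lemma \ref{conj}, $L_t$ maps $G^s_{\rho'}$ to $G^s_{\rho''}$ for $\rho''<\rho'\le\rho_0$, continuously in $t$. Using the integral equation twice, we get $U\in C^1([0,T];G^s_{\rho(T)/2})$.

For uniqueness, let $U\in C^1([0,T];G^s_{\rho'})$ be a solution with $U(0)=0$, and choose $\rho<\rho'$. Then $V=e^{\rho(t)\Lambda}U$ is $C^1$ with values in every $H^\sigma$, and it solves (\ref{visc}) with source term $-\nu\Delta V$. Hence
$$V(t)=-\nu\int_0^t\Phi^\nu(t,t_0)\Delta V(t_0)\,dt_0,\qquad \int_0^T\|V\|^2dt\le\nu^2I_\nu\int_0^T\|\Delta V\|_d^2\,dt .$$
Letting $\nu\to0$ along the sequence gives $V=0$. \qed

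\section{Sharpness of the index}

We return to equation (\ref{wave}) and show that well-posedness forces some regularity of the coefficient. No randomness is involved.

\begin{theorem}\label{nec}
Let $a$ be positive definite on $[0,T]$ and H\"older continuous of some order $\alpha\in(0,1)$. If (\ref{wave}) is well posed in $G^s$, then
\begin{equation}\label{besov}
\int_0^{T-h}\|a(t+h)-a(t)\|^2dt=o\big(h^{1-1/s}\big)\qquad\text{as }h\downarrow0 .
\end{equation}
\end{theorem}
{\bf Proof: } By polarization, it suffices to prove (\ref{besov}) for $q(t)=a(t)k\cdot k$ with a fixed $k\in\mathbb Z^d\setminus\{0\}$, or equivalently for $c=\sqrt q$. By a finite overlapping cover, we may work on an interval $I=[t_0,t_1]$ with $|I|\max(1,\sup q)\le1$.

Let $v$ solve $v''+z^2qv=0$ with $v(t_0)=1$ and $v'(t_0)=-izc(t_0)$, and put $F(z)=v(t_1)$. This function is entire, and $|F(z)|\le Ce^{|z|}$. Lemma \ref{crit}, applied to the multiples of $k$, gives $|F(j)|\le C_\delta e^{\delta|j|^\kappa}$ for all $j\in\mathbb Z$ and $\delta>0$.

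We first extend this bound to the real line. Choose $\kappa'$ with $\max(\kappa,1-\alpha)<\kappa'<1$. The Fourier transform of a suitable Gevrey bump function is an entire function $g$ with $g(0)=1$, $|g(z)|\le Ce^{|z|}$ and $|g(x)|\le Ce^{-|x|^{\kappa'}}$ on $\R$. For real $x$, the function $z\mapsto F(z)g(z-x)$ has exponential type less than $\pi$, and by (\ref{cds}) it is square integrable on $\R$. The sampling theorem gives
\begin{equation}\label{realbound}
|F(x)|\le\sum_{j\in\mathbb Z}|F(j)||g(j-x)|\le C_\delta e^{\delta|x|^\kappa}.
\end{equation}

Next take $z=i\lambda$ with $\lambda\ge1$. Then $v>0$, and $w=v'/(\lambda v)$ solves
$$w'=\lambda(c+w)(c-w),\qquad w(t_0)=c(t_0).$$
So $w$ stays between $\min c$ and $\max c$. It is an average of past values of $c$, with weights that decay exponentially on the time scale $1/\lambda$. In particular $w\to c$ uniformly as $\lambda\to\infty$. Let $\ell=\int_Ic$. From $\log F(i\lambda)=\lambda\int_Iw$ and $(\log w)'=\lambda(c^2/w-w)$ we obtain
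\begin{equation}\label{trace}
\log F(i\lambda)-\lambda\ell=\frac\lambda2\int_I\frac{(w-c)^2}{w}\,dt-\frac12\log\frac{w(t_1)}{w(t_0)} .
\end{equation}

Put $\delta'=\delta/\cos(\pi\kappa/2)$ and consider, in the upper half-plane,
$$\Psi(z)=F(z)\,e^{i\ell z}\exp\big(-\delta'(-iz)^\kappa\big).$$
This function has exponential type. It is bounded on $\R$ by (\ref{realbound}), and $\log|\Psi(i\lambda)|=o(\lambda)$ by (\ref{trace}). By the Phragm\'en--Lindel\"of theorem \cite[Chapter 6]{Bo}, these three properties imply that $\Psi$ is bounded. So the left side of (\ref{trace}) is at most $\delta'\lambda^\kappa+C_\delta$. As $\delta$ is arbitrary,
$$\|w-c\|^2_{L^2(I)}=o(\lambda^{\kappa-1}),\qquad \|w'\|^2_{L^2(I)}=o(\lambda^{\kappa+1}).$$
The norm of $c(\cdot+h)-c$ in $L^2(t_0,t_1-h)$ is at most $2\|w-c\|_{L^2(I)}+h\|w'\|_{L^2(I)}$. We conclude by taking $\lambda=1/h$. \qed

\begin{corollary}\label{sharp}
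Let $H<\frac12$, and let $b$ be a smooth map from $\R^m$ to the positive definite symmetric matrices, with $Db(0)\ne0$. With probability one, equation (\ref{wave}) with $a(t)=b(B_t)$ is well posed in $G^s$ if and only if $s<\frac1{1-2H}$.
\end{corollary}
{\bf Proof: } Condition (\ref{growth}) is monotone in $s$. Sufficiency therefore follows from Remark \ref{examples} and Theorem \ref{main}, applied to rational $s$. It remains to exclude $s=\frac1{1-2H}$, for which the right side of (\ref{besov}) is $o(h^{2H})$.

Let $f$ be an entry of $b$ with $e=\nabla f(0)\ne0$, and write $\Delta_hB_t=B_{t+h}-B_t$. By self-similarity and the ergodic theorem,
$$h^{-2H}\int_0^{t_1}|e\cdot\Delta_hB_t|^2dt\to t_1|e|^2,\qquad h^{-2H}\int_0^{t_1}|\Delta_hB_t|^2dt\to t_1m$$
in probability. Along one sequence $h\to0$, these limits hold almost surely for all rational $t_1$. Choose a rational $t_1<T/2$ such that $|\nabla f-e|\le|e|/(2\sqrt m)$ on a ball containing $B([0,2t_1])$. Along the sequence,
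$$\liminf h^{-H}\|f(B_{\cdot+h})-f(B_\cdot)\|_{L^2(0,t_1)}\ge\tfrac12|e|\sqrt{t_1}>0 .$$
Hence (\ref{besov}) fails. \qed

\section{Typical H\"older coefficients}

In this section $\alpha\in(0,\frac12)$, and $W$ is a real Brownian motion with an arbitrary positive variance parameter. We add $W$ to a coefficient of class $C^\alpha$. That coefficient may be much rougher than $W$ and has no probabilistic structure, so Section 3 does not apply. Instead we average over one Cameron--Martin direction. Fix $\theta\in(\frac12,1)$.

\begin{lemma}\label{average}
Let $n\geq1$, $\delta\le1$, and let $q$ satisfy $1/n\le q\le n$ and $[q]_\alpha\le n$ on $[0,\delta]$. Put $r_0=1/(4n)$ and $q_z(t)=q(t)+zt^\theta$. Then, for $\xi\ge1$,
$$\int_{-r_0}^{r_0}\log\|M_\xi^{q_z}(\delta,0)\|\,dz\le C\xi^{1-\alpha/\theta},\qquad C=C(n,\alpha,\theta).$$
\end{lemma}
{\bf Proof: } Let $z$ range over the closed triangle $\mathcal D$ with vertices $\pm2r_0$ and $2ir_0$, and write $y=\im z$. The principal square root $c=\sqrt{q_z}$ satisfies
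$$|c|+[c]_\alpha\le C,\qquad \re c\ge C^{-1},\qquad \im c\ge C^{-1}yt^\theta .$$
Let $v''+\xi^2c^2v=0$ with $v(0)=1$ and $v'(0)=-i\xi c(0)$. The derivative of $\re(iv'\bar v)/\xi$ is $\xi|v|^2\im c^2\ge0$. Hence $\re(iv'\bar v)/\xi\ge c(0)>0$. In particular $v$ does not vanish, and $w=iv'/(\xi v)$ satisfies
$$\re w>0,\qquad w'=i\xi(w^2-c^2).$$
It also follows that $|v+iv'/\xi|$ is comparable to $|v|+|v'|/\xi$. So the function
$$\Gamma(z)=\log\big|v(\delta)+iv'(\delta)/\xi\big|-\xi\int_0^\delta\im c\,dt$$
is harmonic near $\mathcal D$. For real $z$, the solutions $\re v$ and $\im v$ give the two columns of $M^{q_z}_\xi$ up to bounded nonzero factors. Therefore
\begin{equation}\label{base}
\Gamma(z)\ge\log\|M^{q_z}_\xi(\delta,0)\|-C\ge-C\qquad(z\in\mathcal D\cap\R).
\end{equation}

We now estimate $\Gamma$ for $y>0$. Put $\varepsilon=\xi^{-\alpha}$. Extend $c$ by constants, and let $c_*$ be its mollification at scale $1/\xi$. Then $|c-c_*|\le C\varepsilon$, $|c_*'|\le C\xi\varepsilon$ and $\re c_*\ge C^{-1}$. Set
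$$p_\pm=v\pm\frac{iv'}{\xi c_*},\qquad R=\frac{p_-}{p_+}=\frac{c_*-w}{c_*+w}.$$
Since $\re w>0$, we have $|R|\le C$, and $|p_+|$ is comparable to $|v|+|v'|/\xi$. Differentiation gives
\begin{equation}\label{ppm}
p_\pm'=\mp i\xi c\,p_\pm+O(\xi\varepsilon|p_+|),\qquad R'=2i\xi cR+O(\xi\varepsilon).
\end{equation}
Also $R(0)=O(\varepsilon)$ and $\int_u^t\im c\ge C^{-1}yt^\theta(t-u)$. By variation of constants,
$$|R(t)|\le\frac{C_1\varepsilon}{yt^\theta}.$$

Let $t_*=\min\{\delta,(2C_1\varepsilon/y)^{1/\theta}\}$. By (\ref{ppm}), $\log|p_+(t_*)|$ differs from $\xi\int_0^{t_*}\im c$ by at most $C+C\xi\varepsilon t_*$. For $t_*<t\le\delta$ we have $|R|\le\frac12$. There $|w|$ is bounded above and below, $|v^2w|$ is comparable to $|p_+|^2$, and $|w-c|\le C\varepsilon/(yt^\theta)$. On this interval we use the exact identity
$$\frac{(v^2w)'}{v^2w}=-2i\xi c-i\xi\frac{(w-c)^2}{w},$$
whose error term is quadratic. Taking real parts, and recalling that $2\theta>1$, we obtain
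\begin{equation}\label{sides}
|\Gamma(z)|\le C+C\xi\varepsilon t_*+\frac{C\xi\varepsilon^2}{y^2}\int_{t_*}^\delta t^{-2\theta}dt\le C+C\xi(\varepsilon/y)^{1/\theta}\le C\xi^{1-\alpha/\theta}y^{-2}.
\end{equation}

Finally, $\Gamma(ir_0)$ is the integral of $\Gamma$ against the harmonic measure of $\mathcal D$ seen from $ir_0$. The base angles equal $\pi/4$, so the density of this measure is $O(y^3)$ on the two upper sides. By (\ref{sides}), both $\Gamma(ir_0)$ and the contribution of these sides are $O(\xi^{1-\alpha/\theta})$. The same bound therefore holds for the integral over the base. The density is bounded below on $[-r_0,r_0]$, and (\ref{base}) finishes the proof. \qed

\begin{lemma}\label{prob}
For every $n\geq1$ there are $\delta_0,C_2>0$ with the following property. If $\delta\le\delta_0$, $[q]_\alpha\le n$ on $[0,\delta]$ and $1/n\le q(0)\le n$, then for all $\xi\ge1$
$$P\Big(\log\|M^{q+W}_\xi(\delta,0)\|>C_2\,\xi^{1-\alpha/\theta}\Big)\le\frac14 .$$
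\end{lemma}
{\bf Proof: } Since $\theta>\frac12$, the function $t^\theta$ belongs to the Cameron--Martin space on $[0,1]$. So $W_t=\zeta t^\theta+W^\perp_t$, where $\zeta$ is a nondegenerate Gaussian variable independent of $W^\perp$. Choose $\delta_0$ with $(n+1)\delta_0^\alpha\le1/(2n)$. Decreasing $\delta_0$ and taking $z_0$ large, we can ensure that
$$\mathcal G=\{[W]_{\alpha,[0,\delta_0]}\le1,\ |\zeta|\le z_0\}$$
has probability at least $\frac78$. On $\mathcal G$, the function $q+W$ satisfies the assumptions of Lemma \ref{average} with $2n$ in place of $n$.

Given $W^\perp$, consider the values of $\zeta$ for which $\mathcal G$ occurs. They are covered by a bounded number of intervals of radius $1/(8n)$ centered at such values. As $\zeta$ has a bounded density, Lemma \ref{average} gives
$$\E\big[1_{\mathcal G}\log\|M^{q+W}_\xi(\delta,0)\|\big]\le C\xi^{1-\alpha/\theta}.$$
Markov's inequality concludes the proof. \qed

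A stopping time argument improves this bound to an exponential tail, which controls all frequencies at once.

\begin{theorem}\label{reg}
Let $\alpha\in(0,\frac12)$, and let $a$ be any function of class $C^\alpha$ from $[0,T]$ to the real symmetric matrices. Almost surely on the event that $a(t)+W_tI$ is positive definite on $[0,T]$, equation (\ref{wave}) with coefficient $a+WI$ is well posed in $G^s$ for all $1<s<\frac1{1-2\alpha}$.
\end{theorem}
{\bf Proof: } Fix an integer $n\ge\max(1,[a]_\alpha)$, an interval $[t_0,t_1]$ of length at most $\delta_0$, and $k\ne0$. Let $q_k$ be as in Lemma \ref{crit}, and put
$$D(t,t')=\log\|M^{q_k+W}_{|k|}(t',t)\|,\qquad b=C_2|k|^{1-\alpha/\theta}.$$
Call a time $t$ admissible if $1/n\le q_k(t)+W_t\le n$. Let $\tau_0=t_0$, and let $\tau_{j+1}$ be the first $t\in[\tau_j,t_1]$ with $D(\tau_j,t)=3b$, or $\infty$ if there is none. Let $\mathcal A_j$ be the event that $\tau_0,\dots,\tau_j$ are finite and admissible.

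On $\mathcal A_{j+1}$, the triangle inequality for $D$ shows that $D(\tau_j,t_1)>b$ or $D(\tau_{j+1},t_1)>b$. By the strong Markov property and Lemma \ref{prob},
$$P(\mathcal A_{j+1})\le\tfrac14P(\mathcal A_j)+\tfrac14P(\mathcal A_{j+1}).$$
Hence $P(\mathcal A_j)\le3^{-j}$. If all times are admissible and $\sup_{t\in[t_0,t_1]}D(t_0,t)>3jb$, then $\mathcal A_j$ occurs.

Take $j=\lceil(d+1)\log(2+|k|)\rceil$, cover $[0,T]$ by finitely many intervals, and apply the Borel--Cantelli lemma over $k\in\mathbb Z^d\setminus\{0\}$. Almost surely on the event $\{n^{-1}I\le a+WI\le nI\text{ on }[0,T]\}$,
$$\sup_{t\le T}\log\|M^{q_k+W}_{|k|}(t,0)\|=O\big(|k|^{1-\alpha/\theta}\log|k|\big).$$
We let $n\to\infty$ and $\theta\downarrow\frac12$ along sequences, and apply Lemma \ref{crit}. \qed

Following \cite{HSY}, a Borel subset of a Banach space is \emph{shy} if some compactly supported probability measure gives mass zero to all its translates. Subsets of such sets are also called shy, and a finite union of shy sets is shy. A property is \emph{prevalent} if it holds outside a shy set.

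\begin{corollary}\label{prev}
Let $\alpha\in(0,\frac12)$. For all positive definite $a$ outside a shy subset of the space of symmetric matrix functions of class $C^\alpha$ on $[0,T]$, equation (\ref{wave}) is well posed in $G^s$ if and only if $s<\frac1{1-2\alpha}$.
\end{corollary}
{\bf Proof: } The positive definite $a$ for which (\ref{growth}) fails for some rational $s<\frac1{1-2\alpha}$ form a Borel set. By Theorem \ref{reg}, all its translates are null for the law of $WI$. This law is tight in $C^\alpha$, because $W$ is H\"older continuous of a higher order. Conditioning it on a compact set of positive mass shows that the set is shy.

If (\ref{wave}) is well posed for some $s\ge\frac1{1-2\alpha}$, then by Theorem \ref{nec} the integral in (\ref{besov}) is $o(h^{2\alpha})$. This condition defines a closed linear subspace of $C^\alpha$. By Parseval's identity on $[0,T/2]$, the subspace does not contain the Weierstrass function $\sum_{j\ge0}2^{-j\alpha}\cos(2^{j+2}\pi t/T)\,I$. It is therefore shy, as one sees from Lebesgue measure on a transversal segment. \qed

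\begin{remark}
Theorem \ref{main} allows space-dependent coefficients, provided that their roughness in time comes from the fBm. Theorem \ref{reg} and Corollary \ref{prev} allow arbitrary H\"older roughness, but they concern only the equation (\ref{wave}) of \cite{CDS}. We make no claim about prevalence for space-dependent coefficients.
\end{remark}

\begin{thebibliography}{99}
\bibitem{APW} L. Arnold, G. Papanicolaou and V. Wihstutz (1986): Asymptotic analysis of the Lyapunov exponent and rotation number of the random oscillator and applications. \emph{SIAM J. Appl. Math.} 46.
\bibitem{Bo} R. P. Boas (1954): \emph{Entire Functions.} Academic Press.
\bibitem{CC} P. Carmona and L. Coutin (1998): Fractional Brownian motion and the Markov property. \emph{Electron. Commun. Probab.} 3.
\bibitem{CDS} F. Colombini, E. De Giorgi and S. Spagnolo (1979): Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa} (4) 6.
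\bibitem{CDFM} F. Colombini, D. Del Santo, F. Fanelli and G. M\'etivier (2015): The well-posedness issue in Sobolev spaces for hyperbolic systems with Zygmund-type coefficients. \emph{Comm. Partial Differential Equations} 40.
\bibitem{DK} P. Deift and R. Killip (1999): On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials. \emph{Comm. Math. Phys.} 203.
\bibitem{GaGu} L. Galeati and M. Gubinelli (2022): Noiseless regularisation by noise. \emph{Rev. Mat. Iberoam.} 38.
\bibitem{GS} J. Garnier and K. S\o lna (2010): Effective fractional acoustic wave equations in one-dimensional random multiscale media. \emph{J. Acoust. Soc. Am.} 127.
\bibitem{GG1} M. Ghisi and M. Gobbino (2019): Residual pathologies. Preprint.
\bibitem{GG2} M. Ghisi and M. Gobbino (2020): Critical counterexamples for linear wave equations with time-dependent propagation speed. \emph{J. Differential Equations} 269.
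\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke (1992): Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27.
\bibitem{Ja} E. Jannelli (1985): Regularly hyperbolic systems and Gevrey classes. \emph{Ann. Mat. Pura Appl.} 140.
\bibitem{Ka} T. Kato (1950): On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} 5.
\bibitem{Ki} R. Killip (2002): Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum. \emph{Int. Math. Res. Not.} 2002.
\bibitem{Ku} H. J. Kushner (1984): \emph{Approximation and Weak Convergence Methods for Random Processes.} MIT Press.
\bibitem{Ni} T. Nishitani (1983): Sur les \'equations hyperboliques \`a coefficients h\"old\'eriens en $t$ et de classe de Gevrey en $x$. \emph{Bull. Sci. Math.} 107.
\bibitem{RT} M. Ruzhansky and V. Turunen (2010): \emph{Pseudo-Differential Operators and Symmetries.} Birkh\"auser.
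\bibitem{SWG} J. Sylvester, D. Winebrenner and F. Gylys-Colwell (1996): Layer stripping for the Helmholtz equation. \emph{SIAM J. Appl. Math.} 56.
\bibitem{Ta} M. E. Taylor (1981): \emph{Pseudodifferential Operators.} Princeton University Press.
\end{thebibliography}

\end{document}
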